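\documentclass{amsart}
\usepackage{amssymb}

\title{Log-concavity of Finite and Affine Characters Along Weyl Chambers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\hR{\mathfrak{h}_{\mathbb{R}}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\LL{\mathcal{L}}
\def\sgn{\operatorname{sgn}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{abstract}
The crystal commutor exchanges the two highest weights of a tensor product. A conjecture of Chari, Fourier, and Sagaki, stated for Kac--Moody algebras by Goertzen and Jeralds, predicts that a partial exchange can only enlarge the product. We prove that the characters satisfy the predicted inequality at all real points, for every Kac--Moody algebra of finite or affine type. We also prove it for tensor product multiplicities and fusion coefficients averaged against a heat kernel. Both results follow from the fact that Gaussian convolution preserves a form of log-concavity attached to the Weyl chambers. We do not prove the conjecture itself.
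\end{abstract}

\maketitle

\section{Introduction}

Let $V_\lambda$ be the irreducible integrable module of highest weight $\lambda$ over a symmetrizable Kac--Moody algebra $\g$. In finite type, the isomorphism $V_\lambda\otimes V_\mu\simeq V_\mu\otimes V_\lambda$ has a combinatorial counterpart, the {\em crystal commutor} of Henriques and Kamnitzer \cite{hak}, which Lenart \cite{len} computed by local moves. One can ask what happens between the pairs $(\lambda,\mu)$ and $(\mu,\lambda)$. The expected answer is that $V_\lambda\otimes V_\mu$ embeds in $V_{\lambda'}\otimes V_{\mu'}$ whenever $\lambda'+\mu'=\lambda+\mu$ and, on each real coroot, the value of $\lambda'$ lies between those of $\lambda$ and $\mu$. The case $\lambda'=\mu'$ goes back to Okounkov \cite{oko}. The general statement is due to Lam, Postnikov, and Pylyavskyy in type $A$ (see \cite{dap}), and to Chari, Fourier, and Sagaki \cite{cfs} in finite type; for the Kac--Moody version, see \cite{gaj}. Speyer \cite{spe} settled type $A$ by stopping the commutor halfway, and Fei \cite{fei} settled type $A_n^{(1)}$; for rank two, see \cite{bak}. In arbitrary finite type, the corresponding inequality of dimensions was proved in \cite{cfs}.

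In this paper, we prove that the characters satisfy
\[\chi_\lambda(h)\,\chi_\mu(h)\le\chi_{\lambda'}(h)\,\chi_{\mu'}(h)\]
for all real $h$ in the interior of the Tits cone, whenever $\g$ is of finite or affine type (Theorem \ref{main}). The proof is uniform. It covers the exceptional and the twisted types, and it allows the levels of the two factors to change. We also prove the expected inequality for a one-parameter family of positively weighted sums of tensor product multiplicities, and of fusion coefficients at any level (Theorem \ref{mult}). These results fall short of the conjecture, which concerns each multiplicity separately.

The new ingredient is Theorem \ref{heat}, by which Gaussian convolution preserves what we call {\em chamber log-concavity}. In type $A$, this notion is a continuous version of the $L$-log-concavity in \cite{spe} (cf. \cite{mur}), and its stability under integration comes from the lattice structure of $\R^n$ \cite{kar}. We replace the lattice structure by a fact about angles between coroots (Lemma \ref{null}), used in a maximum principle of the kind introduced by Hamilton \cite{ham}. The passage from convolution to killed Brownian motion follows Brascamp and Lieb \cite{bal}. The relation between Brownian motion and characters is taken from Biane, Bougerol, and O'Connell \cite{bbo} in finite type, and from Defosseux \cite{def} in affine type.

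\section{Background on Root Systems and Characters}

We fix notation and state the conjecture. The standard facts used here can be found in \cite[Chapters 3--6, 10, 11]{kac}.

\subsection{Root systems}\label{roots}

From now on, $\g$ is an indecomposable Kac--Moody algebra of finite or affine type, with real Cartan subalgebra $\hR$, Weyl group $W$, simple roots $\alpha_i$, simple coroots $\alpha_i^\vee$, and fundamental weights $\varLambda_i$, for $i\in I$. Let $\rho:=\sum_i\varLambda_i$. We denote by $\varPhi^\vee$ the set of all {\em real coroots}, positive and negative.

Let $E^*\subseteq\hR$ be the span of the simple coroots, and let $E$ be its dual space. Weights are regarded as elements of $E$ by restriction. The standard invariant form $(\,\cdot\,|\,\cdot\,)$ on $\hR$ is positive semidefinite on $E^*$, and we write $|\gamma|^2:=(\gamma|\gamma)$ for $\gamma\in E^*$. Choose $e_1,\ldots,e_r\in E$ such that
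\begin{equation}\label{form}
(\beta|\gamma)=\sum_{j=1}^r\pr{e_j}{\beta}\pr{e_j}{\gamma}\qquad\mbox{for $\beta,\gamma\in E^*$}\,.
\end{equation}

In affine type, the radical of this form on $E^*$ is spanned by the canonical central element $K$, and $\pr{x}{K}$ is the {\em level} of $x\in E$. There is an integer $m>0$ such that $\varPhi^\vee$ is a finite union of progressions $\beta+m\Z K$. The basic imaginary root is denoted by $\delta$. In finite type, we set $K:=0$.

Two vectors $\xi,\eta\in E$ are called {\em conformal} if
\begin{equation}\label{conf}
\pr{\xi}{\beta}\pr{\eta}{\beta}\ge 0\qquad\mbox{for all $\beta\in\varPhi^\vee$}\,.
\end{equation}
In finite type, this means that they lie in a common closed Weyl chamber, not necessarily the dominant one.

\subsection{Characters}\label{chars}

Let $\mathcal{T}$ be the interior of the Tits cone. Thus $\mathcal{T}=\hR$ in finite type, and $\mathcal{T}=\{h\in\hR\::\:\pr{\delta}{h}>0\}$ in affine type. Each point of $\mathcal{T}$ is $W$-conjugate to a point $h$ with $\pr{\alpha_i}{h}\ge0$ for all $i$. For a dominant integral weight $\lambda$, the series
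\[\chi_\lambda(h):=\sum_\nu\dim (V_\lambda)_\nu\,e^{\pr{\nu}{h}}\]
converges on $\mathcal{T}$ to a continuous $W$-invariant function. If $\pr{\alpha_i}{h}>0$ for all $i$, the Weyl--Kac formula reads
\begin{equation}\label{wk}
\chi_\lambda(h)=e^{\pr{\lambda}{h}}\,\frac{F_h(\lambda+\rho)}{F_h(\rho)}\,,\qquad\mbox{where}\quad F_h(x):=\sum_{w\in W}\sgn(w)\,e^{-\pr{x}{h-wh}}\,.
\end{equation}
Here $F_h(\rho)>0$ by the denominator identity. For $w\ne1$, the element $h-wh$ is a nonzero nonnegative combination of simple coroots. In particular, $F_h(x)$ depends only on the image of $x$ in $E$.

\subsection{An order on pairs of weights}

For dominant integral weights, we write $(\lambda,\mu)\preceq(\lambda',\mu')$ if $\lambda+\mu=\lambda'+\mu'$ and
\[\min(\pr{\lambda}{\beta},\pr{\mu}{\beta})\le\min(\pr{\lambda'}{\beta},\pr{\mu'}{\beta})\qquad\mbox{for all positive $\beta\in\varPhi^\vee$}\,.\]

\begin{conjecture}\cite{cfs,gaj}\label{conj}
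If $(\lambda,\mu)\preceq(\lambda',\mu')$, then $V_\lambda\otimes V_\mu$ is isomorphic to a submodule of $V_{\lambda'}\otimes V_{\mu'}$.
\end{conjecture}

\begin{remark}\label{order}
Suppose that $\lambda+\mu=\lambda'+\mu'$, and write
\[\mu'=\mu+\xi\,,\qquad\lambda'=\mu+\eta\,,\qquad\lambda=\mu+\xi+\eta\,.\]
Of two pairs of numbers with the same sum, the one with the larger minimum has the larger product. Moreover,
\[\pr{\lambda'}{\beta}\pr{\mu'}{\beta}-\pr{\lambda}{\beta}\pr{\mu}{\beta}=\pr{\xi}{\beta}\pr{\eta}{\beta}\,.\]
Hence $(\lambda,\mu)\preceq(\lambda',\mu')$ if and only if $\xi$ and $\eta$ are conformal.
\end{remark}

\section{Chamber Log-concavity and the Heat Flow}\label{sec:heat}

We call a function $f:E\to[0,\infty)$ {\em chamber log-concave} if
\begin{equation}\label{clc}
f(x)\,f(x+\xi+\eta)\le f(x+\xi)\,f(x+\eta)
\end{equation}
for all $x\in E$ and all conformal $\xi,\eta$. This property is preserved by products and by pointwise limits.

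A symmetric bilinear form $Q$ on $E$ is called {\em chamber positive} if $Q(\xi,\eta)\ge0$ for all conformal $\xi,\eta$. Rescaling $\xi$ and $\eta$ by nonnegative numbers preserves (\ref{conf}). It follows that a smooth positive function $f$ is chamber log-concave if and only if the Hessian of $-\log f$ is chamber positive at every point. We write $Q\xi:=Q(\xi,\,\cdot\,)\in E^*$.

The following lemma is the heart of the argument.

\begin{lemma}\label{null}
Let $Q$ be chamber positive, and let $\xi,\eta$ be conformal vectors with $Q(\xi,\eta)=0$. Then $(Q\xi\,|\,Q\eta)\le0$.
\end{lemma}

\begin{proof}
Let $\varGamma_\xi\subseteq E^*$ be the closed convex cone generated by the real coroots that are positive on $\xi$. Since $\varPhi^\vee=-\varPhi^\vee$, its dual cone consists precisely of the vectors conformal to $\xi$. The functional $Q\xi$ is nonnegative on these vectors, so $Q\xi\in\varGamma_\xi$ by biduality.

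We claim that $\varGamma_\xi$ is generated by finitely many elements, each of which is either a real coroot positive on $\xi$ or one of $\pm K$. This is clear in finite type. In affine type, consider the members of a progression $\beta+m\Z K$ that are positive on $\xi$. If there are any, they form a one-sided infinite progression or the whole progression. The closed cone that they generate is then generated by one of them together with one or both of $\pm K$. There are finitely many progressions, and finitely generated cones are closed, so the claim follows.

Write $Q\xi$ as a nonnegative combination of these generators. Each of them is nonnegative on $\eta$, while $\pr{\eta}{Q\xi}=0$. So only generators vanishing on $\eta$ occur. Thus, modulo $\R K$, the element $Q\xi$ is a nonnegative combination of real coroots $\beta$ with
\[\pr{\xi}{\beta}>0\,,\qquad\pr{\eta}{\beta}=0\,.\]
In the same way, modulo $\R K$, the element $Q\eta$ is a nonnegative combination of real coroots $\gamma$ with
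\[\pr{\xi}{\gamma}=0\,,\qquad\pr{\eta}{\gamma}>0\,.\]
As $K$ is orthogonal to $E^*$, it remains to show that $(\beta|\gamma)\le0$ for such $\beta$ and $\gamma$. If $(\beta|\gamma)>0$, then the real coroot
\[s_\gamma(\beta)=\beta-\frac{2(\beta|\gamma)}{(\gamma|\gamma)}\,\gamma\]
is positive on $\xi$ and negative on $\eta$. This contradicts (\ref{conf}).
\end{proof}

Fix an auxiliary Euclidean norm $\|\cdot\|$ on $E$, and let $\varSigma$ be the set of conformal pairs of unit vectors. This set is compact.

\begin{lemma}\label{strict}
There is a symmetric bilinear form $R$ on $E$ such that $R(\xi,\eta)\ge1$ for all $(\xi,\eta)\in\varSigma$.
\end{lemma}

\begin{proof}
Given $(\xi,\eta)\in\varSigma$, choose a shortest path $i_0,\ldots,i_n$ in the Dynkin diagram such that $\pr{\xi}{\alpha^\vee_{i_0}}\ne0$ and $\pr{\eta}{\alpha^\vee_{i_n}}\ne0$; we allow $n=0$. The real coroot $\beta=s_{i_n}\cdots s_{i_1}(\alpha_{i_0}^\vee)$ is a combination of $\alpha_{i_0}^\vee,\ldots,\alpha_{i_n}^\vee$ with positive coefficients. By minimality, $\xi$ is nonzero only on the first of these, and $\eta$ only on the last. So $\pr{\xi}{\beta}\pr{\eta}{\beta}$ is nonzero, and hence positive. By compactness, there is a finite set of real coroots for which $\sum_\beta\pr{\xi}{\beta}\pr{\eta}{\beta}$ is positive on all of $\varSigma$. We take for $R$ a large multiple of this sum.
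\end{proof}

Let $B_t:=\sum_{j=1}^r B^j_t\,e_j$, where the $B^j$ are independent standard real Brownian motions starting at $0$. By (\ref{form}), the variable $\pr{B_t}{\gamma}$ is a centered Gaussian of variance $t|\gamma|^2$. In particular, $B_t$ has level zero. Put
\[(P_tf)(x):=\EE\,f(x+B_t)\,,\qquad\Delta:=\sum_{j=1}^r\partial_{e_j}^2\,.\]
Let $\LL$ be the set of bounded, positive, smooth, chamber log-concave functions $f$ on $E$ such that each derivative of $\log f$ of positive order is bounded. This set is closed under products.

\begin{theorem}\label{heat}
If $f\in\LL$, then $P_tf\in\LL$ for all $t\ge0$.
\end{theorem}

\begin{proof}
Each derivative of $f$ is bounded in absolute value by a constant multiple of $f$. These bounds pass to $P_tf$ with the same constants. Hence $u(t,x):=\log P_tf(x)$ is smooth, and each of its spatial derivatives of positive order is bounded on $[0,\infty)\times E$. Let $Q=Q_{t,x}$ be the spatial Hessian of $-u$. We must show that $Q$ is chamber positive.

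Write $d$ for the spatial differential, which takes values in $E^*$. By (\ref{form}), the heat equation for $P_tf$ becomes $\partial_tu=\frac12\Delta u+\frac12(du\,|\,du)$. Differentiating along fixed vectors $\xi$ and $\eta$ gives
\begin{equation}\label{riccati}
\mathcal{D}\,\big(Q(\xi,\eta)\big)=-(Q\xi\,|\,Q\eta)\,,\qquad\mbox{where}\quad\mathcal{D}q:=\partial_tq-\tfrac12\Delta q-(du\,|\,dq)\,.
\end{equation}

With $R$ as in Lemma \ref{strict} and $\epsilon,c>0$, set
\[\varphi(t,x):=\epsilon\,e^{ct}(1+\|x\|^2)\,,\qquad\widetilde{Q}:=Q+\varphi R\,.\]
Since $du$ and $Q$ are bounded, there are nonnegative constants $M,c_1,c_2$, independent of $\epsilon$ and $c$, such that for all $(t,x)$ and all $(\xi,\eta)\in\varSigma$ we have
\begin{align}
&|Q(\xi,\eta)|\le M\,,\qquad\mathcal{D}\varphi\ge(c-c_1)\,\varphi\,,\label{est1}\\
&(Q\xi\,|\,Q\eta)\le(\widetilde{Q}\xi\,|\,\widetilde{Q}\eta)+c_2\,\varphi\qquad\mbox{if $\varphi\le M$}\,.\label{est2}
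\end{align}
Fix $c>c_1+c_2$. We claim that $\widetilde{Q}_{t,x}(\xi,\eta)>0$ for all $t$, $x$, and $(\xi,\eta)\in\varSigma$.

This holds at $t=0$, because $f\in\LL$. Wherever it fails we have $\varphi\le M$, and this confines $(t,x)$ to a compact set. So if the claim is false, there is a first time $t_0>0$ at which it fails, say at $x_0$ and $(\xi,\eta)$. By continuity, $\widetilde{Q}$ is chamber positive everywhere at times $t\le t_0$. Thus $q:=\widetilde{Q}(\xi,\eta)$ is nonnegative on $[0,t_0]\times E$, and it vanishes at $(t_0,x_0)$. At this point we have $\partial_tq\le0$, $dq=0$, and $\Delta q\ge0$, so $\mathcal{D}q\le0$.

On the other hand, Lemma \ref{null} gives $(\widetilde{Q}\xi\,|\,\widetilde{Q}\eta)\le0$ at $(t_0,x_0)$. By (\ref{riccati}), (\ref{est1}), and (\ref{est2}), we obtain
\[\mathcal{D}q=-(Q\xi\,|\,Q\eta)+R(\xi,\eta)\,\mathcal{D}\varphi\ge(c-c_1-c_2)\,\varphi>0\]
at the same point. This contradiction proves the claim. The theorem follows by letting $\epsilon\to0$.
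\end{proof}

We will apply the theorem in the following form.

\begin{corollary}\label{killed}
Let $\beta_1,\ldots,\beta_p$ and $\gamma_1,\ldots,\gamma_n$ be real coroots. Let $a_1,\ldots,a_p$ be continuous real functions on $[0,T]$, and let $b_1,\ldots,b_n\ge0$. For $x\in E$, let $\varOmega_x$ be the event that $\pr{x+B_s}{\beta_j}>a_j(s)$ for all $j$ and all $s\in[0,T]$. Then the function
\[x\mapsto\EE\Big[\mathbf{1}_{\varOmega_x}\exp\Big(-\sum_{l=1}^nb_l\,\pr{x+B_T}{\gamma_l}^2\Big)\Big]\]
is chamber log-concave.
\end{corollary}

\begin{proof}
If $f_0,\ldots,f_N\in\LL$ and $0=s_0<\cdots<s_N=T$, then
\begin{equation}\label{markov}
\EE\,\prod_{i=0}^Nf_i(x+B_{s_i})=\Big(f_0\,P_{s_1-s_0}\big(f_1\,P_{s_2-s_1}(f_2\cdots)\big)\Big)(x)\,,
\end{equation}
and this function lies in $\LL$ by Theorem \ref{heat}.

Let $\psi$ be a bounded, positive, smooth, log-concave function on $\R$ such that each derivative of $\log\psi$ of positive order is bounded. For $\beta\in\varPhi^\vee$, the function $x\mapsto\psi(\pr{x}{\beta})$ lies in $\LL$, by (\ref{conf}). Two families of such $\psi$ are
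\[\psi(y)=\big(1+e^{-z(y-a)-\sqrt{z}}\big)^{-1}\qquad\mbox{and}\qquad\psi(y)=\exp\Big(-2bz^2\big(\sqrt{1+y^2/z^2}-1\big)\Big)\,,\]
where $z>0$ and $b\ge0$. They are bounded by $1$. As $z\to\infty$, they tend to $\mathbf{1}_{y\ge a}$ and $e^{-by^2}$, respectively.

By (\ref{markov}) and dominated convergence, the assertion therefore holds if $\varOmega_x$ is replaced by the event that $\pr{x+B_s}{\beta_j}\ge a_j(s)+\epsilon$ for all $j$ and all $s$ in a given finite set. Let this finite set increase to a dense subset of $[0,T]$, and then let $\epsilon$ decrease to $0$. Since the paths are continuous and $[0,T]$ is compact, the limiting event is $\varOmega_x$. Both limits preserve (\ref{clc}).
\end{proof}

\section{The Inequalities for Characters and Multiplicities}

Fix $h\in\hR$ with $\pr{\alpha_i}{h}>0$ for all $i$, and define $v\in E$ by $\pr{v}{\gamma}=(h|\gamma)$ for $\gamma\in E^*$. Then $v$ lies in the open dominant chamber
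\[C:=\{x\in E\::\:\pr{x}{\alpha_i^\vee}>0\mbox{ for all $i\in I$}\}\,.\]
The next formula is known (cf. \cite{bbo,def}). We include a proof that treats all the types at once.

\begin{proposition}\label{prob}
For $x\in C$, we have $F_h(x)=\PP(x+tv+B_t\in C\mbox{ for all $t\ge0$})$.
\end{proposition}

\begin{proof}
Put $X_t:=x+tv+B_t$ and $\gamma_w:=h-wh$. The equality $(wh|wh)=(h|h)$ gives
\begin{equation}\label{norm}
\pr{v}{\gamma_w}=\tfrac12|\gamma_w|^2\,.
\end{equation}
Hence $e^{-\pr{X_t}{\gamma_w}}$ is a martingale for each $w$. Let $\tau$ be the first exit time of $X$ from $C$. The level of $X_t$ does not decrease, so the process stopped at $\tau$ stays in
\[C_x:=\{y\in\overline{C}\::\:\pr{y}{K}\ge\pr{x}{K}\}\,.\]

We claim that
\begin{equation}\label{dom}
\sum_{w\in W}\;\sup_{y\in C_x}e^{-\pr{y}{\gamma_w}}<\infty\,.
\end{equation}
Recall that $\gamma_w$ is nonnegative on $\overline{C}$. This settles the finite case. In the affine case, it shows that the supremum may be taken over the compact simplex of those $y\in\overline{C}$ with the same level as $x$. Such a point has the form $y=av+y_0$, where $a=\pr{x}{K}/\pr{v}{K}>0$, and $y_0$ is bounded and of level zero. By (\ref{norm}), we get
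\[\pr{y}{\gamma_w}\ge\tfrac{a}{2}|\gamma_w|^2-a'|\gamma_w|\]
for some constant $a'$. The group $W$ acts properly, as a crystallographic reflection group, on the Euclidean affine space $(h+E^*)/\R K$. So the number of $w$ with $|\gamma_w|\le n$ grows polynomially in $n$, and (\ref{dom}) follows.

We may therefore apply optional stopping term by term. The function $F_h$ vanishes at any $y\in C_x$ with $\pr{y}{\alpha_i^\vee}=0$, since the terms indexed by $w$ and $s_iw$ cancel. Thus
\[F_h(x)=\EE\,F_h(X_{t\wedge\tau})=\EE\big[F_h(X_t)\,\mathbf{1}_{\tau>t}\big]\,.\]
Almost surely $X_t/t\to v\in C$, so $\pr{X_t}{\gamma_w}\to\infty$ for every $w\ne1$. By (\ref{dom}) and dominated convergence, the right-hand side tends to $\PP(\tau=\infty)$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $\g$ be of finite or affine type, and let $(\lambda,\mu)\preceq(\lambda',\mu')$. Then
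\[\chi_\lambda(h)\,\chi_\mu(h)\le\chi_{\lambda'}(h)\,\chi_{\mu'}(h)\qquad\mbox{for all $h\in\mathcal{T}$}\,.\]
\end{theorem}

\begin{proof}
By $W$-invariance and continuity, we may assume that $\pr{\alpha_i}{h}>0$ for all $i$. Apply Corollary \ref{killed} to the simple coroots, with $a_i(s)=-s\pr{v}{\alpha_i^\vee}$ and $n=0$, and let $T\to\infty$. We find that
\[x\mapsto\PP(x+tv+B_t\in C\mbox{ for all $t\ge0$})\]
is chamber log-concave. Take $x=\mu+\rho$ in (\ref{clc}), with $\xi$ and $\eta$ as in Remark \ref{order}. All four points lie in $C$, so Proposition \ref{prob} gives
\[F_h(\mu+\rho)\,F_h(\lambda+\rho)\le F_h(\mu'+\rho)\,F_h(\lambda'+\rho)\,.\]
Since $\lambda+\mu=\lambda'+\mu'$, the theorem follows from (\ref{wk}).
\end{proof}

We turn to multiplicities. Let $\g$ be of finite type and rank $r$, with highest root $\theta$, dual Coxeter number $h^\vee$, and longest Weyl group element $w_\circ$. Identify $E$ with $E^*$ by the invariant form, normalized so that $(\theta|\theta)=2$. Write $x^*:=-w_\circ(x)$. For a positive integer $k$, let $\varPi_k$ be $k+h^\vee$ times the lattice spanned by the long roots, and let
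\[A_k:=\{x\in C\::\:\pr{x}{\theta^\vee}<k+h^\vee\}\,.\]
We also allow $k=\infty$, with $\varPi_\infty:=0$ and $A_\infty:=C$. Let $\varLambda_k^+$ be the set of integral weights $\nu$ with $\nu+\rho\in A_k$. We denote by $N_{\lambda\mu}^\nu$ the {\em fusion coefficients} of level $k$. For $k=\infty$, these are understood to be the tensor product multiplicities.

Let $g_t(x):=(2\pi t)^{-r/2}e^{-|x|^2/2t}$. By the classical method of images, the transition density of Brownian motion killed on leaving $A_k$ is
\[p_t(x,y)=\sum_{w\in W}\sum_{\beta\in\varPi_k}\sgn(w)\,g_t(wy+\beta-x)\,.\]
It is positive for $x,y\in A_k$. For $k=\infty$, the denominator identity gives
\[p_t(\nu+\rho,\rho)=g_t(\nu)\prod_{\alpha>0}\big(1-e^{-(\nu+\rho|\alpha)/t}\big)\,.\]

\begin{lemma}\label{kernel}
For $\lambda,\mu\in\varLambda^+_k$, we have
\[\sum_{\nu\in\varLambda^+_k}N_{\lambda\mu}^\nu\;p_t(\nu+\rho,\rho)=p_t(\lambda+\rho,\mu^*+\rho)\,.\]
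\end{lemma}

\begin{proof}
Let $H$ be the subgroup annihilated by $\varPi_k$ in the maximal torus of the simply connected compact group, with its Haar probability measure. Put
\[J_x:=\sum_{w\in W}\sgn(w)\,e^{wx}\,,\qquad\varTheta:=\sum_\gamma g_t(\gamma)\,e^\gamma\,,\]
where $\gamma$ runs over the weight lattice. The integral of $e^\gamma$ over $H$ is $1$ if $\gamma\in\varPi_k$, and $0$ otherwise. Hence, for integral weights $x$ and $y$,
\[\int_H\varTheta\,J_x\,\overline{J_y}=|W|\;p_t(x,y)\,.\]
The identity $\chi_\lambda\chi_\mu=\sum_\nu N_{\lambda\mu}^\nu\chi_\nu$ holds at the points of $H$ where $J_\rho\ne0$; for finite $k$, this is the Verlinde formula (e.g., see \cite{bea}). At the remaining points, all $J_x$ vanish. Since $\overline{\chi_{\mu^*}}=\chi_\mu$, we obtain
\[J_{\lambda+\rho}\,\overline{J_{\mu^*+\rho}}=\sum_\nu N_{\lambda\mu}^\nu\,J_{\nu+\rho}\,\overline{J_\rho}\qquad\mbox{on $H$}\,.\]
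Multiply by $\varTheta$ and integrate.
\end{proof}

The proof of the next theorem folds a path at its midpoint, and then fixes the part that is symmetric in the two factors. This is modeled on the way in which Speyer \cite{spe} fixes half of the coordinates at the midpoint of the commutor.

\begin{theorem}\label{mult}
Let $\g$ be of finite type, and let $1\le k\le\infty$. If $\lambda,\mu,\lambda',\mu'\in\varLambda_k^+$ and $(\lambda,\mu)\preceq(\lambda',\mu')$, then
\[\sum_{\nu\in\varLambda_k^+}\big(N_{\lambda'\mu'}^\nu-N_{\lambda\mu}^\nu\big)\;p_t(\nu+\rho,\rho)\ge0\qquad\mbox{for all $t>0$}\,.\]
\end{theorem}

\begin{proof}
Let $X$ and $Y$ be independent Brownian motions in $E$ starting at $x,y\in A_k$. Let $\varOmega$ be the event that both stay in $A_k$ up to time $T:=t/2$. The involution $*$ is an isometry preserving $A_k$, and the functions $g_\epsilon$ form an approximate identity in $L^2(E)$. Therefore
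\begin{equation}\label{fold}
p_t(x,y^*)=\int_{A_k}p_T(x,z)\,p_T(y,z^*)\,dz=\lim_{\epsilon\to0}\EE\big[\mathbf{1}_\varOmega\;g_\epsilon(X_T-Y_T^*)\big]\,.
\end{equation}

The processes $S:=(X+Y)/2$ and $D:=(X-Y)/2$ are independent Brownian motions run at half speed. They start at $(x+y)/2$ and $d:=(x-y)/2$. The decomposition
\[X_T-Y_T^*=(S_T-S_T^*)+(D_T+D_T^*)\]
is orthogonal. Recall that $w_\circ$ is a product of reflections in mutually orthogonal coroots $\gamma_1,\ldots,\gamma_n$. These span the fixed space of $*$, so
\[g_\epsilon(X_T-Y_T^*)=g_\epsilon(S_T-S_T^*)\,\exp\Big(-\sum_{l=1}^n\frac{2\,\pr{D_T}{\gamma_l}^2}{\epsilon\,|\gamma_l|^2}\Big)\,.\]

Fix the path $S$, and let $f(d)$ be the expectation in (\ref{fold}) with respect to $D$ alone, as a function of the starting point $d\in E$. The event $\varOmega$ says that $S_s\pm D_s\in A_k$ for all $s\le T$. It is thus given by finitely many conditions $\pr{D_s}{\beta}>a(s)$, with $\beta\in\varPhi^\vee$ and $a$ continuous. By Corollary \ref{killed}, after rescaling time, $f$ is chamber log-concave. It is also even, by the symmetry $D\mapsto-D$.

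Let $\xi$ and $\eta$ be as in Remark \ref{order}. Applying (\ref{clc}) at the point $-(\xi+\eta)/2$, and using that $f$ is even, we get
\[f\Big(\frac{\lambda-\mu}{2}\Big)^2=f\Big(\frac{\xi+\eta}{2}\Big)^2\le f\Big(\frac{\eta-\xi}{2}\Big)^2=f\Big(\frac{\lambda'-\mu'}{2}\Big)^2\,.\]
The law of $S$ is the same for $(x,y)=(\lambda+\rho,\mu+\rho)$ as for $(x,y)=(\lambda'+\rho,\mu'+\rho)$. Take square roots, average over $S$, and let $\epsilon\to0$. By (\ref{fold}), this gives
\[p_t(\lambda+\rho,\mu^*+\rho)\le p_t(\lambda'+\rho,(\mu')^*+\rho)\,.\]
Lemma \ref{kernel} completes the proof.
\end{proof}

\begin{remarks}
(1) If $\xi$ and $\eta$ are proportional, ordinary log-concavity \cite{bal} can replace Theorem \ref{heat} in both proofs. It says nothing about the other conformal pairs, and it is for these that Lemma \ref{null} is needed.

(2) Theorem \ref{main} is a correlation inequality on the crystal $B_\infty$. For $h$ as in Proposition \ref{prob}, give $b\in B_\infty$ a probability proportional to $e^{\pr{{\rm wt}(b)}{h}}$. Up to a shift of weights, Kashiwara's involution identifies the crystal of $V_\lambda$ with the set $U_\lambda$ of those $b$ with $\varepsilon_i(b)\le\pr{\lambda}{\alpha_i^\vee}$ for all $i$; see \cite{kas}. Hence $\PP(U_\lambda)=F_h(\lambda+\rho)$. Take $\xi$ and $\eta$ dominant with disjoint supports, so that $U_{\mu+\xi}\cap U_{\mu+\eta}=U_\mu$. The theorem then says that $U_{\mu+\xi}$ and $U_{\mu+\eta}$ are nonpositively correlated, conditionally on $U_{\mu+\xi+\eta}$.

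(3) Our method has two limitations. First, (\ref{form}) requires a semidefinite form, which excludes the indefinite types. Second, Theorem \ref{mult} does not isolate a single multiplicity. The same statement with the weights $p_t(\nu+\rho,\kappa+\rho)$, for all dominant $\kappa$, would give Conjecture \ref{conj} in finite type upon letting $t\to0$. Our argument covers only $\kappa=0$, because it depends on Lemma \ref{kernel}.
\end{remarks}

\begin{example}
Let $\g$ be untwisted affine. Take $\mu=(k-1)\varLambda_0$ with $k\ge1$, and $\xi=\eta=\varLambda_0$. Let $Z_k(q)$ be the graded dimension of the vacuum module $V_{k\varLambda_0}$ in the homogeneous grading. By Theorem \ref{main}, we have
\[Z_{k-1}(q)\,Z_{k+1}(q)\le Z_k(q)^2\qquad\mbox{for $0<q<1$}\,,\]
in every type, including $E_8^{(1)}$. For instance, in type $A_1^{(1)}$ we have
\begin{align*}
Z_1&=1+3q+4q^2+7q^3+13q^4+\ldots\,,\\
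Z_2&=1+3q+9q^2+15q^3+30q^4+\ldots\,,\\
Z_3&=1+3q+9q^2+22q^3+42q^4+\ldots\,,
\end{align*}
and $Z_2^2-Z_1Z_3=5q^2+16q^3+53q^4+\ldots$.

More generally, keep $\xi=\varLambda_0$, and let $\eta$ be any fundamental weight. We find that, for each $h\in\mathcal{T}$, the ratio $\chi_{\mu+\varLambda_0}(h)/\chi_\mu(h)$ weakly decreases in every coordinate of the dominant weight $\mu$.
\end{example}

\end{document}
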